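\documentclass[12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Car}{\mathsf{C}}
\newcommand{\ev}{\mathrm{ev}}

\title[Torsors under the universal Jacobian]{Torsors under the universal Jacobian over $\mathcal{M}_{g,n}$ in arbitrary characteristic}
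\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study torsors under the Jacobian of the universal $n$-pointed smooth curve of genus $g\geq2$, over any field and more generally over any connected normal noetherian scheme. We prove that they form a cyclic group of order $2g-2$, generated by $\mathrm{Pic}^1$, if $n=0$, and that they are all trivial if $n\geq1$. This includes the $p$-primary part in every characteristic $p$. The case $g\geq3$, $n=0$ over $\mathbb{C}$ is a theorem of Ma.
\end{abstract}

\maketitle

\section{Introduction}
We fix integers $g\geq2$ and $n\geq0$. Sheaves on a Deligne--Mumford stack are taken on its small \'etale site.

\subsection{Main result}
For a scheme $S$, let $\M_{g,n,S}$ be the stack over $S$ of smooth proper genus-$g$ curves with $n$ distinct marked points. We write $\Pic=\coprod_d\Pic^d$ for the relative Picard scheme of its universal curve, and $J=\Pic^0$ for the Jacobian.

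\begin{theorem}\label{main}
Let $S$ be a connected normal noetherian scheme, for instance the spectrum of any field or of $\Z$. For all $g\geq2$,
$$\HH^1_{\mathrm{\acute et}}(\M_{g,n,S},J)\cong
\begin{cases}\Z/(2g-2)\Z\cdot[\Pic^1]&n=0,\\ 0&n\geq1.\end{cases}$$
\end{theorem}

Thus every $J$-torsor is some $\Pic^d$. This is false in genus one, and it is false if arbitrary schemes $S$ are allowed, see Section \ref{sharp}.

Over a field we prove a little more. Let $\Lambda$ be the free abelian group on symbols $e_0,\dots,e_n$. We map it to $\Pic$ by sending $e_0$ to the relative canonical class $\omega$, and $e_i$ to the class of the marked point $x_i$.

\begin{theorem}\label{field}
Let $k$ be a field, and let $\U\subseteq\M_{g,n,k}$ be an open substack whose complement has codimension at least $2$. Then $\HH^0(\U,\Pic)=\Lambda$ and $\HH^1(\U,\Pic)=0$.
\end{theorem}

Ma raised the problem of classifying these torsors in \cite{Ma24}, and proved Theorem \ref{main} for $S=\mathrm{Spec}\,\mathbb{C}$, $g\geq3$, $n=0$ in \cite{Ma26}, using Brauer groups and homological stability. Hartlieb and Pi study the analogue for plane curves \cite{HP26}. For $g\geq3$, the description of $\HH^0$ is the strong Franchetta theorem, due to Schr\"oer in this generality \cite{Sch03}.

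Away from the characteristic, the problem is governed by the cohomology of mapping class groups with coefficients in the homology of the surface. This goes back to Morita \cite{Mor89}, see also \cite{HR01}, and we only give a short derivation of what we need. The main new point is the $p$-primary part in characteristic $p$, which comparison with the complex topology does not reach.

\subsection{Sketch of the proof}
We first reduce both theorems to showing that the $\ell$-Selmer group of $\Pic$ is $\Lambda/\ell\Lambda$ for each prime $\ell$. If $\ell$ is invertible in $k$, this follows by counting cocycles on Dehn twists and specializing.

For $\ell=p=\mathrm{char}\,k$, the map $d\log$ sends a Selmer class to a section of a vector bundle on $\U$. This is a version of Griffiths' infinitesimal invariant \cite{Gri83}, in the spirit of the $p$-descent of \cite{Vol90} and of the treatment of Chern classes modulo $p$ in \cite{Ogu79}. Using the Cartier operator, we show that the invariant determines the class and has only logarithmic poles.

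It then remains to determine certain maps from exterior powers of the Hodge bundle to small powers of the cotangent line at a marked point. We do this in the last section. Such a map is determined by its restriction to rational nodal curves, where it is given by polynomials of degree at most three. To prove this we combine the curve class used by Pandharipande to bound slopes of divisors \cite{Pan12} with the Verschiebung argument used by R\"ossler for the positivity of ordinary Hodge bundles \cite{Ros15}.

\section{Preparation}

\subsection{The strong Franchetta theorem}
We use this theorem only through the following consequence.

\begin{proposition}\label{franchetta}
The class $\omega\in\HH^0(\M_{g,\mathbb{C}},\Pic)$ is not divisible by any prime.
\end{proposition}
\begin{proof}
For $g\geq3$ it generates the group of rational sections, which is infinite cyclic \cite[Theorem 5.1]{Sch03}. For $g=2$, a root of $\omega$ would be a theta characteristic fixed by the monodromy group $\mathrm{Sp}_4(\F_2)$. The orbits of this group have $6$ and $10$ elements.
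\end{proof}

We also use Weil's extension theorem: a rational section of an abelian scheme over a regular base is a section \cite[\S8.4, Corollary 6]{BLR90}. By \'etale descent, the same holds for torsors under $J$ or $\Pic$ over a regular stack.

\subsection{The cotangent line}
Let $h,N\geq1$. Let $\psi$ be the cotangent line at a chosen marked point $x$ on $\Mb_{h,N}$, over an algebraically closed field. Write $\Delta_{\mathrm{irr}}$ for the divisor of curves with a nonseparating node. Write $\Delta_{\{u,v\}}$ for the divisor of curves with a rational tail carrying exactly the marked points $u,v$.

\begin{proposition}\label{psi}
The line bundle $\psi$ is nef. With $d=3h-3+N$, we have
$$\psi^d=\frac1{24^hh!},\qquad \psi^{d-1}\cdot\Delta_{\mathrm{irr}}=12h\cdot\psi^d.$$
Every other boundary divisor $D$, apart from the $\Delta_{\{u,v\}}$ with $u,v\neq x$, satisfies $\psi^{d-1}\cdot D=0$.
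\end{proposition}
\begin{proof}
Nefness in any characteristic is part of \cite[Theorem 0.4]{Kee99}. Intersection numbers do not depend on the characteristic, since $\Mb_{h,N}$ is smooth and proper over $\Z$. The string equation reduces the first formula to the known case $N=1$, see \cite[\S3]{Pan12}. That formula also holds in genus zero. The second formula follows from it and the degree-two gluing map $\Mb_{h-1,N+2}\to\Delta_{\mathrm{irr}}$. Finally, $D$ is the image of a product of two moduli stacks. The bundle $\psi$ comes from the factor containing $x$, whose dimension is less than $d-1$ unless the other factor is $\Mb_{0,3}$.
\end{proof}

\subsection{The Cartier operator}
Let $X$ be essentially smooth over $\F_p$. We write $\Omega^q$ for the \emph{absolute} differential forms, and $Z^q$ for the closed ones. The Cartier operator $\Car\colon Z^q\to\Omega^q$ is additive and commutes with pullback. It kills exact forms, fixes the forms $d\log f$, and satisfies $\Car(f^p\eta)=f\Car(\eta)$. A closed rational $1$-form fixed by $\Car$ is $d\log$ of a rational function \cite[Theorem 9.2.2]{GS06}.

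\begin{proposition}\label{cartier}
Let $D\subset X$ be a normal crossing divisor. For $m\geq0$ put $\Omega^q_m=\Omega^q(\log D)(mD)$, and let $Z^q_m$ be its subsheaf of closed forms. There is an exact sequence of coherent $\OO_X^p$-modules
$$0\longrightarrow d\Omega^{q-1}_m\longrightarrow Z^q_m\xrightarrow{\ \Car\ }\Omega^q_{\lfloor m/p\rfloor}\longrightarrow0.$$
\end{proposition}
For $m=0$ this is the logarithmic Cartier isomorphism. For $0<m<p$ the inclusion $\Omega^\bullet_0\subset\Omega^\bullet_m$ is a quasi-isomorphism \cite[Lemma 3.3]{Har98}. The general case follows by twisting with a multiple of $pD$.

\subsection{The Kodaira--Spencer map}\label{KS}
Let $C$ be a geometrically integral stable curve of genus $g$ over a field, and let $V$ be a finite-dimensional vector space. By Serre duality, the class of an extension
\begin{equation}\label{ext}
0\longrightarrow V\otimes\OO_C\longrightarrow A\longrightarrow\omega_C\longrightarrow0
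\end{equation}
is a linear map $\kappa\colon\HH^0(C,\omega_C^2)\to V$.

\begin{lemma}\label{forms}
If $\kappa$ is injective, then $\HH^0(C,\bigwedge^qA)=\bigwedge^qV$ for $q=1,2$.
\end{lemma}
\begin{proof}
We may assume the field algebraically closed. The bundle $\bigwedge^qA$ is an extension of $\bigwedge^{q-1}V\otimes\omega_C$ by $\bigwedge^qV\otimes\OO_C$. We must show that its connecting map is injective. Let $\alpha_1,\dots,\alpha_g$ be a basis of $\HH^0(\omega_C)$. An element $\sum v_i\otimes\alpha_i$ lies in the kernel exactly when
$$\sum_i v_i\wedge\kappa(\alpha_i\beta)=0\qquad\text{for all }\beta\in\HH^0(\omega_C).$$
For $\beta\neq0$ the vectors $\kappa(\alpha_i\beta)$ are independent, which settles $q=1$. For $q=2$, wedging with all but one of them gives $v_i\in\kappa(\beta\cdot\HH^0(\omega_C))$. So $v_i$ is the image of a quadratic differential divisible by every nonzero $\beta$. As $g\geq2$, each smooth point of $C$ is a zero of some such $\beta$. Hence $v_i=0$.
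\end{proof}

Let $\N\subset\Mb_{g,\F_p}$ be the open substack of geometrically integral curves, with boundary $\Delta$ and universal curve $\pi\colon\mathcal{C}\to\N$. We keep the letter $\pi$ for all base changes. Put
$$\E=\pi_*\omega,\qquad\mathcal{A}=\Omega^1_{\mathcal{C}}(\log\pi^{-1}\Delta),\qquad\mathcal{F}=\RR^1\pi_*\mathcal{A}.$$
On a fiber $C$, the bundle $\mathcal{A}$ is an extension \eqref{ext}. Here $V$ is the fiber of $\Omega^1_\N(\log\Delta)$, and $\kappa$ is the logarithmic Kodaira--Spencer isomorphism \cite{Kat00}. By Lemma \ref{forms} and Grauert's theorem, $\mathcal{F}$ is a vector bundle whose formation commutes with base change.

\section{Proof of Theorems \ref{main} and \ref{field}}

\subsection{Reduction to fields}
We deduce Theorem \ref{main} from Theorem \ref{field}. Over a field, the sequence $0\to J\to\Pic\to\Z\to0$ identifies $\HH^1(\M_{g,n,k},J)$ with the cokernel of $\deg\colon\Lambda\to\Z$, where $d$ corresponds to $[\Pic^d]$. This is the asserted group.

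For general $S$, with function field $K$, it suffices to show that restriction to $\M_{g,n,K}$ is injective on $\HH^1(-,J)$. Let $T$ be a $J$-torsor with a section $\sigma$ over $\M_{g,n,K}$. Take a connected affine \'etale chart $B$ of $\M_{g,n,S}$ trivializing $T$, and let $Z\subset T_B$ be the reduced closure of $\sigma(B_K)$. The map $Z\to B$ is proper and birational, and $B$ is normal. If its fibers are finite, it is an isomorphism by Zariski's main theorem. The resulting extensions of $\sigma$ then glue, so $T$ is trivial.

Let $z\in Z$ be a nongeneric point, with images $b\in B$ and $s\in S$. Choose a discrete valuation ring $R$, with residue field $k'$, and a map $\mathrm{Spec}\,R\to Z$ taking the generic point to the generic point and the closed point to $z$. Since $\M_{g,n,R}$ is regular, the pullback of $\sigma$ extends over it. As $T$ is separated, $z$ lies on the image of the resulting section over $\M_{g,n,k'}$. Now $T_s\cong\Pic^d$ for some $d$ by the case of fields. By Theorem \ref{field}, all its sections over $\M_{g,n,k'}$ come from $\Lambda$, so they are defined over the residue field of $s$. Therefore $z$ and $b$ have the same residue field. This shows that the fibers are finite.

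\subsection{Reduction to Selmer groups}
Let $k$ and $\U$ be as in Theorem \ref{field}. For a prime $\ell$, let $\mathcal{K}$ be the complex $[\Pic\xrightarrow{\ell}\Pic]$ in degrees $0,1$, and put $\Sel_\ell(\U)=\HH^1(\U,\mathcal{K})$. There is an exact sequence
\begin{equation}\label{selmer-sequence}
0\longrightarrow\HH^0(\U,\Pic)/\ell\longrightarrow\Sel_\ell(\U)\longrightarrow\HH^1(\U,\Pic)[\ell]\longrightarrow0.
\end{equation}

\begin{proposition}\label{selmer}
For every prime $\ell$, we have $\HH^0(\U,\Pic)[\ell]=0$, and $\Lambda/\ell\Lambda\to\Sel_\ell(\U)$ is bijective.
\end{proposition}

Let us deduce Theorem \ref{field}. By \eqref{selmer-sequence}, the group $\HH^1(\U,\Pic)$ is torsion-free. Any of its classes is killed by a finite \'etale cover of a dense open substack. By the trace map, a nonzero multiple of the class vanishes on that open substack, and hence on $\U$ by Weil's extension theorem. So $\HH^1(\U,\Pic)=0$.

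The group $\HH^0(\U,\Pic)$ is torsion-free, and the map from $\Lambda$ is bijective modulo every prime. It remains to see that this group is finitely generated, for which we may take $k$ algebraically closed. For large $N$ the stack $\M_{g,N,k}$ is a smooth variety, say with function field $K$. Our group embeds in $\HH^0(\M_{g,N,k},\Pic)$, which is the group of $K$-points of $\Pic$. The latter is torsion-free by Proposition \ref{selmer}, so the $K/k$-trace of $J_K$ is zero. The Lang--N\'eron theorem \cite{Con06} now gives finite generation.

\subsection{Primes invertible in $k$}
We prove Proposition \ref{selmer} for $\ell\neq\mathrm{char}\,k$. Over $\Z[1/\ell]$ the cohomology sheaves of $\mathcal{K}$ are $J[\ell]$ and $\Z/\ell\Z$. They are finite and locally constant, and $\mathcal{K}$ is compatible with base change up to quasi-isomorphism.

Suppose first that $k=\mathbb{C}$ and $\U=\M_{g,n}$. Fix a curve $C$, and put $H=\HH_1(C,\F_\ell)$. The fundamental group of $\M_{g,n}^{\mathrm{an}}$ is the mapping class group $\Gamma_g^n$. It acts on the stalk $H$ of $J[\ell]$ through all of $\mathrm{Sp}(H)$. In particular $\HH^0(\U,\mathcal{K})=0$.

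\begin{lemma}\label{twists}
We have $\dim\HH^1(\Gamma_g^1,H)\leq1$.
\end{lemma}
\begin{proof}
Let $f$ be a cocycle, and let $a,b$ be disjoint simple closed curves with independent classes in $H$. The Dehn twists $T_a,T_b$ commute, so
$$\langle f(T_a),b\rangle b=\langle f(T_b),a\rangle a.$$
Thus $\langle f(T_a),b\rangle=0$. For a fixed nonseparating $a$, such curves $b$ span $a^\perp$. Indeed, complete $a=a_1$ to a geometric symplectic basis, and take the $a_i,b_i$ with $i\geq2$ together with a curve of class $a_1+a_2$. Hence $f(T_a)\in\F_\ell\cdot a$. By Humphries' theorem, $\Gamma_g^1$ is generated by $2g+1$ nonseparating twists \cite[\S4.4]{FM12}. So the cocycles have dimension at most $2g+1$, while the coboundaries have dimension $2g$.
\end{proof}

It follows that $|\Sel_\ell(\M_{g,1})|\leq\ell^2$. The map $\M_{g,n}\to\M_g$ is a fiber bundle whose fiber $F$ is the ordered configuration space of $C$. This space is connected, and $\HH_1(F,\F_\ell)=H^n$. The Leray spectral sequence gives
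$$0\longrightarrow\Sel_\ell(\M_g)\longrightarrow\Sel_\ell(\M_{g,n})\longrightarrow\HH^1(F,H)^{\Gamma_g}=\Hom_{\Gamma_g}(H^n,H)=\F_\ell^n.$$
For $i\geq1$, the image of $e_i$ is the pullback of the covering $\ell\colon J_C\to J_C$ along the $i$-th Abel--Jacobi map. Up to sign it is the $i$-th projection $H^n\to H$. So the images of $e_1,\dots,e_n$ form a basis of $\F_\ell^n$. Taking $n=1$ gives $|\Sel_\ell(\M_g)|\leq\ell$. By Proposition \ref{franchetta}, this group has order $\ell$ and is generated by $e_0$. This proves the complex case for all $n$.

Over $\Z[1/\ell]$, the stack $\M_{g,n}$ is the complement of a relative normal crossing divisor in the smooth proper stack $\Mb_{g,n}$. The cohomology sheaves of $\mathcal{K}$ are tame along this divisor, whose generic points have characteristic zero. Hence the higher direct images of $\mathcal{K}$ on $\mathrm{Spec}\,\Z[1/\ell]$ are locally constant and commute with base change \cite[Th.\ finitude, Appendice]{Del77}. (The local acyclicity used there is \'etale local. Proper base change for $\Mb_{g,n}$ follows from that for its coarse space, on which the stalks of the direct images are cohomology groups of stabilizers.)

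Since $\Lambda$ is defined over $\Z$, the proposition follows for $\M_{g,n}$ over every separably closed field of characteristic different from $\ell$. By purity, removing a closed substack of codimension at least $2$ does not change $\HH^0$ or $\HH^1$ of $\mathcal{K}$. Finally, $\HH^0(\U_{k^s},\mathcal{K})=0$, so the Hochschild--Serre spectral sequence gives
$$\Sel_\ell(\U)=\Sel_\ell(\U_{k^s})^{\mathrm{Gal}(k^s/k)}=\Lambda/\ell\Lambda.$$

\subsection{The infinitesimal invariant}
For the rest of this section, $\ell=p=\mathrm{char}\,k$. The groups in Proposition \ref{selmer} commute with filtered unions of fields, so we assume $k$ finitely generated over $\F_p$. Smooth $k$-schemes are then essentially smooth over $\F_p$.

On the universal curve over $\M_{g,n,k}$, consider $d\log\colon\mathbb{G}_m\to Z^1$ and the inclusion $\iota\colon Z^1\to\Omega^1$. They induce maps of \'etale sheaves
$$\tilde c\colon\Pic/p\longrightarrow\RR^1\pi_*Z^1,\qquad c=\iota\,\tilde c=\Car\,\tilde c\colon\Pic/p\longrightarrow\RR^1\pi_*\Omega^1.$$

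\begin{lemma}\label{injective}
The maps $p\colon\Pic\to\Pic$, $\iota\colon\RR^1\pi_*Z^1\to\RR^1\pi_*\Omega^1$ and $c$ are injective.
\end{lemma}
\begin{proof}
Take a connected affine \'etale chart $B$, with function field $K$, whose curve $X\to B$ has a section $\sigma$. Lemma \ref{forms}, applied to the fibers, gives $\pi_*\Omega^q_X=\Omega^q_B$ for $q=1,2$. The group of sections of $\Pic$ over $B$ is $\Pic(X_K)$.

Suppose $pD=\mathrm{div}(f)$ on $X_K$. Then $d\log f$ is regular, so it comes from $\Omega^1_K$. The differential of $f$ relative to $K$ is therefore zero, and $f$ is a $p$-th power on $X_{\overline K}$. Thus $D$ is principal over $\overline K$, and hence over $K$.

Next, suppose a \v Cech cocycle of closed $1$-forms on an affine cover $(U_i)$ of $X$ equals $\eta_j-\eta_i$, with $\eta_i\in\Omega^1(U_i)$. Localizing on $B$, we assume that $\sigma$ lands in $U_1$. After subtracting $\pi^*\sigma^*\eta_1$ from each $\eta_i$, we have $\sigma^*\eta_1=0$. The forms $d\eta_i$ glue to a $2$-form, which comes from $B$. Its pullback by $\sigma$ is zero, so it vanishes. Thus the $\eta_i$ are closed, and $\iota$ is injective.

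Finally, suppose this cocycle is $d\log u_{ij}$, where the $u_{ij}$ are transition functions of a line bundle $L$. The forms $\Car\eta_i-\eta_i$ glue, and they vanish by the same argument. So $\eta_1=d\log f$ for a rational function $f$. Then $d\log(fu_{1i})=\eta_i$ is regular on $U_i$. Taking residues, the divisor of $fu_{1i}$ on $U_i$ is divisible by $p$. These functions are local equations of a divisor of class $L^{\pm1}$, so $L$ is divisible by $p$.
\end{proof}

In particular $\HH^0(\U,\Pic)[p]=0$ and $\Sel_p(\U)=\HH^0(\U,\Pic/p)$.

\subsection{Logarithmic poles}
Let $\B_n$ be the stack over $k$ of geometrically integral stable curves of genus $g$ with smooth points $x_1,\dots,x_n$, \emph{which may coincide}. It is smooth over $\N_k$ and contains $\M_{g,n,k}$. With $\psi_i=x_i^*\omega$, we have
\begin{equation}\label{relative}
\Omega^1_{\B_n/\N}=(\Omega^1_k\otimes_k\OO)\oplus\psi_1\oplus\dots\oplus\psi_n.
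\end{equation}
A codimension-one point of $\B_n$ outside $\U$ is the generic point of the divisor of singular curves, or of a diagonal $x_j=x_l$.

Let $R$ be the local ring at such a point on an \'etale chart, with uniformizer $t$ and fraction field $K$. We choose the chart so that the curve $X\to\mathrm{Spec}\,R$ has a section $\sigma$ in its smooth locus. The scheme $X$ is essentially smooth over $\F_p$, and its closed fiber $X_0$ is a normal crossing divisor. We use the notation of Proposition \ref{cartier} with $D=X_0$, and write $\Omega^q_R(\log)$ for the logarithmic forms on $R$.

In both cases $\Omega^1_\N(\log\Delta)\otimes R$ is a direct summand of $\Omega^1_R(\log)$. For a diagonal, this holds because the diagonal is smooth over $\N_k$. If $W$ is a complement, then
\begin{equation}\label{split}
\Omega^1_0=\Omega^1_X(\log X_0)=\mathcal{A}|_X\oplus\pi^*W.
\end{equation}
So Lemma \ref{forms} applies to $\Omega^1_0|_{X_0}$.

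\begin{lemma}\label{logpoles}
If $\gamma\in\HH^1(X_K,Z^1)$ satisfies $\iota\gamma=\Car\gamma$, then $\iota\gamma$ comes from $\HH^1(X,\Omega^1_0)$.
\end{lemma}
\begin{proof}
The class $\iota\gamma$ comes from $\HH^1(X,\Omega^1_m)$ for some $m\geq0$. It suffices to show that $m$ can be replaced by $\lfloor m/p\rfloor$. Take a finite affine cover $(U_i)$ of $X$, with $\sigma$ landing in $U_1$. We represent $\gamma$ by closed forms
$$\gamma_{ij}=\theta_{ij}+\eta_j-\eta_i,\qquad\theta_{ij}\in\Omega^1_m(U_i\cap U_j),\quad\eta_i\in\Omega^1(U_{i,K}).$$
The forms $d\eta_i$ glue to a global section of $\Omega^2_{m'}/\Omega^2_m$ for some $m'\geq m$. This sheaf is filtered by copies of $\Omega^2_0|_{X_0}$. By Lemma \ref{forms} and induction on $m'-m$, the section is the class of $\pi^*\beta$ for some $\beta\in\Omega^2_K$.

Pulling back by $\sigma$ gives $\beta\equiv d\sigma^*\eta_1$ modulo $t^{-m}\Omega^2_R(\log)$. So, after subtracting $\pi^*\sigma^*\eta_1$ from every $\eta_i$, we have $d\eta_i\in Z^2_m(U_i)$. Since $\Car(d\eta_i)=0$ and $U_i$ is affine, Proposition \ref{cartier} gives $\eta_i'\in\Omega^1_m(U_i)$ with $d\eta_i'=d\eta_i$.

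The cochain $\gamma'_{ij}=\theta_{ij}+\eta'_j-\eta'_i$ differs from $\gamma_{ij}$ by the coboundary of the closed forms $\eta_i-\eta_i'$. It therefore represents $\gamma$ and takes values in $Z^1_m$. Then $\iota\gamma=\Car\gamma$ is represented by $\Car\gamma'_{ij}$, which takes values in $\Omega^1_{\lfloor m/p\rfloor}$.
\end{proof}

\subsection{The $p$-Selmer group}
Let $\X_n\subset\B_{n+1}$ be the open substack of tuples $(C;x,y_1,\dots,y_n)$ with $x\neq y_j$ for all $j$. Put $\psi=x^*\omega$, and let $\ev\colon\E\to\psi$ be evaluation at $x$. The next statement is proved in Section \ref{finish}.

\begin{proposition}\label{sections}
Over any field $k$ of characteristic $p$, and for all $n\geq0$:
\begin{enumerate}
\item $\Hom_{\X_n}(\E,\OO)=0$;
\item $\Hom_{\X_n}(\E,\psi)=k\cdot\ev$;
\item $\HH^0(\N_k,\mathcal{F})$ is one-dimensional, spanned by the $d\log$ class $c(\omega)$.
\end{enumerate}
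\end{proposition}

We now complete the proof of Proposition \ref{selmer}. Over $\U$ there is a locally split exact sequence
$$0\longrightarrow\mathcal{F}|_\U\longrightarrow\RR^1\pi_*\Omega^1\longrightarrow\E^\vee\otimes\Omega^1_{\B_n/\N}\longrightarrow0.$$
Let $s\in\Sel_p(\U)$. By \eqref{relative}, the image of $c(s)$ on the right has components
$$c_{\mathrm{base}}(s)\colon\E\to\Omega^1_k\otimes_k\OO,\qquad c_i(s)\colon\E\to\psi_i.$$
Lemma \ref{logpoles} applies to $\tilde c(s)$ at each codimension-one point of $\B_n$ outside $\U$. There we may take $t$ to be defined over $\F_p$ and to depend only on $C$, or only on $(C,x_j,x_l)$ in the case of a diagonal. It follows that $c_{\mathrm{base}}(s)$ has no poles on $\B_n$, and that $c_i(s)$ has poles at most along the diagonals $x_i=x_j$. Pulling the former back to $\X_n$, Proposition \ref{sections}(1) gives $c_{\mathrm{base}}(s)=0$. The latter is regular on a copy of $\X_{n-1}$, so by Proposition \ref{sections}(2) it is a constant multiple of evaluation at $x_i$.

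This applies in particular to $e_0,\dots,e_n$. For $i\geq1$, the map $c_i(e_i)$ is, up to sign, dual to the differential of the Abel--Jacobi map, so it is nonzero. For $j\neq i$ we have $c_i(e_j)=0$, because $e_j$ does not depend on $x_i$. Together with $c(e_0)\neq0$, this shows that $c(e_0),\dots,c(e_n)$ are independent over $k$. Hence $\Lambda/p\Lambda\to\Sel_p(\U)$ is injective.

It also shows that $c(s)-\sum_{i\geq1}a_ic(e_i)$ is a section of $\mathcal{F}|_\U$ for suitable $a_i\in k$. By Lemma \ref{logpoles} and \eqref{split}, this section has no poles on $\B_n$. Over $\M_{g,k}$, the map $\B_n\to\N_k$ is smooth and proper with geometrically connected fibers, so the section descends to $\M_{g,k}$. It has no pole on $\N_k$, since $\B_n\to\N_k$ is smooth and surjective. By Proposition \ref{sections}(3) we obtain
\begin{equation}\label{combination}
c(s)=\sum_{i=0}^na_i\,c(e_i),\qquad a_i\in k.
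\end{equation}

It remains to show that $a_i\in\F_p$. The classes $c(s)$ and $c(e_i)$ are represented by closed forms, so $\sum da_i\wedge c(e_i)=0$ in $\RR^1\pi_*\Omega^2$. A derivation $\partial$ of $k$ is a vector field on the universal curve, since that curve is defined over $\F_p$. Contracting with $\partial$ and using $c_{\mathrm{base}}(e_i)=0$, we get $\sum\partial(a_i)c(e_i)=0$. Thus every derivation kills $a_i$, and $a_i=b_i^p$ with $b_i\in k$.

As $\iota$ is injective, \eqref{combination} gives $\tilde c(s)=\sum b_i^p\,\tilde c(e_i)$. Applying $\Car$ gives $c(s)=\sum b_i\,c(e_i)$. Hence $b_i=b_i^p$, that is, $a_i\in\F_p$. Since $c$ is injective, $s=\sum a_ie_i$. This proves Proposition \ref{selmer}, and with it Theorems \ref{main} and \ref{field}. \qed

\section{Finishing the proof of Proposition \ref{sections}}\label{finish}
By flat base change, we may assume that $k$ is algebraically closed of characteristic $p$.

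\subsection{Restriction to rational curves}
Let $a_1,b_1,\dots,a_g,b_g,y_1,\dots,y_n$ be distinct points of the affine line, with coordinate $z$. Gluing $a_i$ to $b_i$ in $\mathbb{P}^1$ and taking $x=\infty$ gives a point of $\X_n$. There the fiber of $\psi$ has basis $du$, where $u=1/z$, and the fiber of $\E$ has basis
$$\omega_i=d\log\frac{z-a_i}{z-b_i}=(b_i-a_i)\eta_i,\qquad\eta_i=\frac{du}{(1-a_iu)(1-b_iu)}.$$
For a homomorphism $\Phi\colon\bigwedge^r\E\to\psi^w$ on $\X_n$ and $I=\{i_1<\dots<i_r\}$, define $F_I$ by
$$\Phi(\omega_{i_1}\wedge\dots\wedge\omega_{i_r})=F_I(a,b,y)\,(du)^w.$$

\begin{lemma}\label{rational}
Let $1\leq r\leq g$ and $0\leq w<12$.
\begin{enumerate}
\item Each $F_I$ is a homogeneous polynomial of degree $w$, divisible by $\prod_{i\in I}(b_i-a_i)$.
\item If all $F_I$ vanish, then $\Phi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
View $\Phi$ as a rational section of $\bigwedge^r\E^\vee\otimes\psi^w$ on $\Mb_{g,n+1}$. It has no pole along $\Delta_{\mathrm{irr}}$. It has none along $\Delta_{\{y_j,y_l\}}$ either, since contracting the rational tail of a general member gives a point of $\X_n$ and changes neither $\E$ nor $\psi$. Let $\Delta_{\mathrm{ell}}$ be the divisor of curves with an unmarked tail of genus one. Let $\mathcal{W}\subset\Mb_{g,n+1}$ be the complement of all boundary divisors not of these three kinds.

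We first show that $\Phi$ is regular on $\mathcal{W}$, using test curves as in the appendix of \cite{CFG20}. Attaching a varying elliptic tail to a fixed point of $\M_{g-1,n+2}$ gives a map $\Mb_{1,1}\to\mathcal{W}$. These maps cover a dense subset of $\Delta_{\mathrm{ell}}$. With $\lambda$ the Hodge line bundle of $\Mb_{1,1}$, the pullbacks of $\E$, $\psi$ and $\OO(\Delta_{\mathrm{ell}})$ are $\lambda\oplus\OO^{g-1}$, $\OO$ and $\lambda^{-1}$. If $\Phi$ had a pole of order $m\geq1$, its leading coefficient would be a section of a sum of copies of $\lambda^{-m}$ and $\lambda^{-m-1}$. These have negative degree, so there is no pole. The same argument with $m=0$ gives the following statement on a dense subset of $\Delta_{\mathrm{ell}}$, and hence on all of $\Delta_{\mathrm{ell}}\cap\mathcal{W}$:
\begin{equation}\label{tail}
\Phi(\alpha_1\wedge\dots\wedge\alpha_r)=0\quad\text{if $\alpha_1$ is supported on the genus-one tail.}
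\end{equation}

For $0\leq h\leq g$, put $Y_h=\Mb_{h,n+1+2(g-h)}$. Let $\xi_h\colon Y_h\to\Mb_{g,n+1}$ glue the last $g-h$ pairs of points. Then $\xi_h^*\psi$ is the cotangent line at $x$. The open substack $\xi_h^{-1}(\mathcal{W})$ contains the smooth curves and, for $h\geq1$, the generic point of $\Delta_{\mathrm{irr}}$. It also contains the generic point of $\Delta_{\{v,v'\}}$ whenever $v,v'\neq x$. Indeed, the glued curve has a genus-one tail if $v,v'$ are glued to each other. It has a two-pointed rational tail if both are among the $y_j$. In all other cases it has no separating node.

(1) The map from the configuration space of $(a,b,y)$ to $Y_0$ extends over the generic point of each diagonal in $\mathbb{A}^{2g+n}$, and there it lands in $\xi_0^{-1}(\mathcal{W})$. The sections $du$ and $\omega_i$ remain bases, the latter being dual to the residues at the $g$ glued nodes. Thus $F_I$ has no poles, and is a polynomial. It is homogeneous of degree $w$, because rescaling $z$ gives an isomorphic pointed curve, preserves the $\omega_i$, and rescales $du$ inversely. When $a_i=b_i$, the form $\omega_i$ is supported on a genus-one tail, so \eqref{tail} gives the divisibility.

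(2) We show $\xi_h^*\Phi=0$ by induction on $h$. The case $h=0$ is the hypothesis, and the case $h=g$ is the claim. Suppose that $\xi_{h-1}^*\Phi=0$ but $\xi_h^*\Phi\neq0$. The map $\xi_{h-1}$ factors through a surjection onto $\Delta_{\mathrm{irr}}\subset Y_h$, so $\xi_h^*\Phi$ vanishes along this divisor. Writing $E=\xi_h^*\E$, we obtain a nonzero homomorphism on $Y_h$
$$\textstyle\bigwedge^rE\longrightarrow L:=\psi^w(D-\Delta_{\mathrm{irr}}).$$
Here $D$ is supported on boundary divisors other than $\Delta_{\mathrm{irr}}$ and the $\Delta_{\{v,v'\}}$ with $v,v'\neq x$. With $d=\dim Y_h$, Proposition \ref{psi} gives
\begin{equation}\label{negative}
L\cdot\psi^{d-1}=(w-12h)\,\psi^d<0.
\end{equation}

Let $\mathrm{Fr}$ be the absolute Frobenius of $Y_h$. The Hasse--Witt map $\mathrm{Fr}^*E^\vee\to E^\vee$ is bijective at any curve all of whose components are rational. Indeed, $\HH^1(\OO)$ is then obtained by extension of scalars from the $\F_p$-cohomology of the dual graph. Since $Y_h$ is integral and contains such curves, the dual map $E\to\mathrm{Fr}^*E$ is generically bijective. Iterating it gives nonzero maps
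$$\textstyle\bigwedge^rE\longrightarrow(\mathrm{Fr}^e)^*\bigwedge^rE\longrightarrow L^{p^e},\qquad e\geq0.$$
Choose a finite surjection $Y'\to Y_h$ from an integral projective variety. Choose a line bundle $M$ on $Y'$ such that $\bigwedge^rE\otimes M$ is globally generated. Then $L^{p^e}\otimes M$ has a nonzero section on $Y'$ for every $e$. As $\psi$ is nef, $(p^eL+M)\cdot\psi^{d-1}\geq0$ on $Y'$. For large $e$ this contradicts \eqref{negative}.
\end{proof}

Parts (1) and (2) of Proposition \ref{sections} follow. For $(r,w)=(1,0)$, each $F_i$ is a constant divisible by $b_i-a_i$, and so is zero. For $(r,w)=(1,1)$, we have $F_i=\mu_i(b_i-a_i)$ with $\mu_i\in k$. Permuting the pairs $(a_i,b_i)$ does not change the pointed curve, so all $\mu_i$ equal one scalar $\mu$. Hence $\Phi=\mu\cdot\ev$.

\subsection{Schiffer variations}
For part (3), we evaluate sections of $\mathcal{F}$ on Schiffer variations, following the idea of \cite{Gri83}. Let $(C,x)$ be a point of $\X_0$ and put $A=\mathcal{A}|_C$. We use $\kappa$ to identify $V$ in \eqref{ext} with $\HH^0(\omega_C^2)$.

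Evaluation at $x$ gives a map $V\otimes\OO_C\to\omega_x^2\otimes\OO_C(x)$. The obstruction to extending it to $A$ lies in
$$\omega_x^2\otimes\HH^1(\omega_C^{-1}(x))=\Hom\bigl(\HH^0(\omega_C^2(-x)),\omega_x^2\bigr).$$
It is the restriction of evaluation at $x$, so it is zero. Moreover $\HH^0(\omega_C^{-1}(x))=0$, as the degree is negative. There is therefore a unique extension
$$\rho_x\colon A\longrightarrow\omega_x^2\otimes\OO_C(x).$$
The same construction works in families. The dual of $\HH^1(\OO_C(x))$ is $\HH^0(\omega_C(-x))$, the fiber of the kernel of the surjection $\ev$. So a section $\nu\in\HH^0(\N_k,\mathcal{F})$ yields a homomorphism on $\X_0$
$$\phi_\nu\colon\ker(\ev)\longrightarrow\psi^2.$$

\begin{lemma}\label{schiffer}
The map $\nu\mapsto\phi_\nu$ is injective, and $\phi_{c(\omega)}\neq0$.
\end{lemma}
\begin{proof}
Let $C$ be smooth, with diagonal $\delta\subset C\times C$, and put $\mathcal{G}=(\mathrm{pr}_2^*\omega_C^2)(\delta)$. The $\rho_x$ assemble to a map $\mathrm{pr}_1^*A\to\mathcal{G}$, that is, to a map $A\to\mathrm{pr}_{1*}\mathcal{G}$. Both bundles are extensions of $\omega_C$ by $V\otimes\OO_C$, and the map is the identity on $V\otimes\OO_C$. On $\omega_C$ it is a scalar, which is nonzero because $A$ does not split. So $A\cong\mathrm{pr}_{1*}\mathcal{G}$.

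We have $\RR^1\mathrm{pr}_{1*}\mathcal{G}=0$, $\mathrm{pr}_{2*}\mathcal{G}=\omega_C^2$ and $\HH^1(\omega_C^2)=0$. The two Leray spectral sequences give
$$\HH^1(C,A)\cong\HH^1(C\times C,\mathcal{G})\cong\HH^0(C,\RR^1\mathrm{pr}_{2*}\mathcal{G}).$$
The last sheaf is a vector bundle with fibers $\omega_x^2\otimes\HH^1(\OO_C(x))$. Thus a class in $\HH^1(C,A)$ killed by every $\rho_x$ is zero. Since smooth curves are dense in $\N_k$, injectivity follows.

Let $z$ be a local parameter at $x$. Evaluation at $x$, as an element of $V^\vee=\HH^1(T_C)$, is up to a scalar the class of $z^{-1}\partial_z$. The corresponding deformation over $k[\epsilon]/(\epsilon^2)$ is obtained by gluing trivial deformations of $C-x$ and of a neighborhood of $x$ through $z\mapsto z+\epsilon z^{-1}$. The derivation $\partial/\partial\epsilon$ of the first chart has a simple pole at $x$, so by uniqueness it gives $\rho_x$.

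The relative canonical bundle is constant on the first chart. On the second it is generated by
$$d(z+\epsilon z^{-1})=(1-\epsilon z^{-2})\,dz.$$
Hence $\rho_x(c(\omega))$ is a nonzero multiple of the class of the polar part $z^{-2}$ in $\HH^1(\OO_C(x))$. This class is nonzero when $h^0(\OO_C(2x))=1$, which holds for general $x$.
\end{proof}

\subsection{The final computation}
It remains to show that the maps $\phi\colon\ker(\ev)\to\psi^2$ on $\X_0$ form a space of dimension at most one. Such a map is determined by
$$\textstyle\Phi\colon\bigwedge^2\E\to\psi^3,\qquad\Phi(\alpha\wedge\beta)=\phi\bigl(\alpha(x)\beta-\beta(x)\alpha\bigr).$$
By Lemma \ref{rational}(1), we have $\Phi(\eta_i\wedge\eta_j)=L_{ij}\,(du)^3$ for linear forms $L_{ij}$ in $(a,b)$. Since $\eta_i(x)=du$, this says that $\phi(\eta_j-\eta_i)=L_{ij}\,(du)^2$. Therefore
$$L_{ji}=-L_{ij},\qquad L_{ij}+L_{jl}=L_{il}.$$

Exchanging $a_l$ and $b_l$ changes neither the pointed curve nor any $\eta_i$. So each $L_{ij}$ is a linear combination of the sums $s_l=a_l+b_l$. The family $(L_{ij})$ is also equivariant under permutations of the $g$ pairs. Hence
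$$L_{ij}=\mu s_i+\mu's_j+\mu''\sum_{l\neq i,j}s_l\qquad(i\neq j),$$
with constants independent of $i,j$. The first relation gives $\mu'=-\mu$. If $g\geq3$, the coefficient of $s_1$ in $L_{12}+L_{23}=L_{13}$ gives $\mu''=0$. If $g=2$, the last sum is empty.

Thus $L_{ij}=\mu(s_i-s_j)$ in every characteristic. By Lemma \ref{rational}(2), the scalar $\mu$ determines $\phi$. Together with Lemma \ref{schiffer}, this proves Proposition \ref{sections}(3). \qed

\subsection{On the hypotheses of Theorem \ref{main}}\label{sharp}
The bound $g\geq2$ is optimal. On $\M_{1,1,\mathbb{C}}$ every $\Pic^d$ is trivial. A section of $J$ is fixed by the automorphism $-1$, so it is $2$-torsion, and then it is zero by monodromy. Hence $\HH^1(\M_{1,1,\mathbb{C}},J)[2]=\HH^1(\mathrm{SL}_2(\Z),\F_2^2)$. In the amalgam $\mathrm{SL}_2(\Z)=\Z/4*_{\Z/2}\Z/6$, the invariants of $\Z/4$, $\Z/6$ and $\Z/2$ in $\F_2^2$ have dimensions $1$, $0$ and $2$. The Mayer--Vietoris sequence shows that this $\HH^1$ is nonzero.

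Some hypothesis on $S$ is needed as well. For $S=\mathrm{Spec}\,\mathbb{C}[\epsilon]/(\epsilon^2)$, the group $\HH^1(\M_{2,1,S},J)$ has $\HH^1(\M_{2,1,\mathbb{C}},\E^\vee)$ as a direct summand. The coarse space of $\M_{2,\mathbb{C}}$ is affine, so this summand equals $\HH^0(\M_{2,\mathbb{C}},\E^\vee\otimes\E^\vee)$. It is nonzero, because the generic stabilizer acts trivially on $\E^\vee\otimes\E^\vee$. We make no claim about nonnormal bases in higher genus.

\end{document}
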